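\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cabs}{c_{d,F}^{\mathrm{abs},*}}
\newcommand{\ccov}{c_{d,F}^{\mathrm{cov},*}}

\begin{document}

\title{Rainbow factors in graph and hypergraph systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a collection of $k$-graphs on a common set of $n$ vertices, a $k$-graph is rainbow if its edges can be taken from distinct members of the collection. Cheng, Han, Wang and Wang proved a general minimum degree theorem for rainbow $F$-factors, with two main consequences:
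\begin{enumerate}
\item minimum degree $(1-\frac1b+\eps)n$ in every member forces a rainbow $K_b$-factor;
\item the minimum $d$-degree thresholds for perfect matchings and for rainbow perfect matchings agree asymptotically.
\end{enumerate}
We give a short proof of the general theorem, of (1) and (2), and of the directed and multipartite versions of (1). The copies of $F$ are chosen one at a time, each sampled from an arbitrary perfect fractional tiling of the vertices that are still uncovered. The normalized degrees are then submartingales, so the degree condition survives until very few vertices remain. The only tools are Azuma's inequality and the separating hyperplane theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Rainbow extremal problems}
Many extremal questions about one host graph have a counterpart in which every edge of the desired subgraph must come from a different host. We use the following language, where a \emph{$k$-graph} is a $k$-uniform hypergraph and is identified with its edge set.

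\begin{definition}
A \emph{$k$-graph system} $\bG=\{G_1,\dots,G_N\}$ is a list of $k$-graphs on one vertex set, with repetitions allowed. The indices $1,\dots,N$ are its \emph{colors}. A $k$-graph is \emph{rainbow} if its edges can be given distinct colors so that an edge of color $i$ lies in $G_i$.
\end{definition}

Systems of digraphs are treated in the same way. A rainbow problem can need a stronger hypothesis than its uncolored version, as Aharoni, DeVos, de la Maza, Montejano and \v{S}\'amal~\cite{ADMMS} showed for Mantel's theorem. In contrast, Joos and Kim~\cite{JK} proved that Dirac's condition suffices for a rainbow Hamilton cycle.

This paper concerns factors. An \emph{$F$-factor} is a family of vertex-disjoint copies of $F$ covering every vertex. By the theorem of Hajnal and Szemer\'edi~\cite{HS}, an $n$-vertex graph with $b\mid n$ and minimum degree at least $(1-1/b)n$ has a $K_b$-factor.

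\subsection{The results}
We give a new proof of the theorems of Cheng, Han, Wang and Wang~\cite{CHWW}. Their general result is Theorem~\ref{general} below, and we first state its five applications. Throughout, $b\ge2$ is an integer. The first application is an asymptotic rainbow Hajnal--Szemer\'edi theorem.

\begin{theorem}[\cite{CHWW}]\label{clique}
Let $\eps>0$ and let $n\in b\mathbb N$ be sufficiently large. Every $n$-vertex system of $\frac nb\binom b2$ graphs, each of minimum degree at least $(1-\frac1b+\eps)n$, contains a rainbow $K_b$-factor.
\end{theorem}

The next two are rainbow forms of results of Czygrinow, DeBiasio, Kierstead and Molla~\cite{CDKM} and of Treglown~\cite{T}. Digraphs have no loops or repeated arcs, but may have opposite arcs. We write $\delta^+$ for the minimum out-degree, $\delta^0$ for the minimum of all in- and out-degrees, and $T_b$ for the transitive tournament on $b$ vertices.

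\begin{theorem}[\cite{CHWW}]\label{direct}
Let $\eps>0$ and let $n\in b\mathbb N$ be sufficiently large. Every $n$-vertex system of $\frac nb\binom b2$ digraphs, each with $\delta^+\ge(1-\frac1b+\eps)n$, contains a rainbow $T_b$-factor.
\end{theorem}

\begin{theorem}[\cite{CHWW}]\label{semi}
Let $T$ be a tournament on $b$ vertices, let $\eps>0$ and let $n\in b\mathbb N$ be sufficiently large. Every $n$-vertex system of $\frac nb\binom b2$ digraphs, each with $\delta^0\ge(1-\frac1b+\eps)n$, contains a rainbow $T$-factor.
\end{theorem}

For a multipartite graph, $\delta'$ is the least number of neighbors that a vertex has in a part not containing it. The uncolored case of the next theorem is due to Keevash and Mycroft~\cite{KM} and to Lo and Markstr\"om~\cite{LM1}.

\begin{theorem}[\cite{CHWW}]\label{partite}
Let $\eps>0$ and let $m$ be sufficiently large. Every system of $m\binom b2$ graphs that are $b$-partite with common parts $V_1,\dots,V_b$ of size $m$, each with $\delta'\ge(1-\frac1b+\eps)m$, contains a rainbow $K_b$-factor.
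\end{theorem}

For $d\in[k-1]$, the minimum $d$-degree $\delta_d(H)$ of a $k$-graph $H$ is the least number of edges containing a $d$-set of vertices. A \emph{perfect fractional matching} gives nonnegative weights to the edges so that the total at every vertex is $1$. Let $c_{k,d}$ be the infimum of those $c$ for which, when $n$ is large, every $n$-vertex $k$-graph with $\delta_d\ge c\binom{n-d}{k-d}$ has a perfect fractional matching.

\begin{theorem}[\cite{CHWW}]\label{matching}
Let $d\in[k-1]$, let $\eps>0$ and let $n\in k\mathbb N$ be sufficiently large. Every $n$-vertex $k$-graph system with $n/k$ members, each with $\delta_d\ge(\max\{c_{k,d},\frac12\}+\eps)\binom{n-d}{k-d}$, contains a rainbow perfect matching.
\end{theorem}

It is now known that $c_{k,d}=1-(1-1/k)^{k-d}$, as a consequence of the resolution of Feige's conjecture; see the exposition of Milojevi\'c and Sudakov~\cite{MS}. We do not use this value.

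\medskip
\noindent\textbf{Related work.}
The proof in~\cite{CHWW} follows Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov~\cite{AFHRRS}. It samples and rebalances $n^{1.1}$ small sets of vertices and colors, finds a fractional matching in each, samples again to get a nearly regular hypergraph with small codegrees, and applies the nibble theorem of Frankl, R\"odl and Pippenger. Montgomery, M\"uyesser and Pehova~\cite{MMP} independently treated rainbow $F$-factors for every graph $F$. They combine the uncolored factor theorem with iterated random partitions and a color absorber built from the theorems of Mader and Menger. Lang~\cite{L} recovered results of both papers from a general tiling theorem, which passes from fractional to integral tilings by means of blow-ups of bounded subgraphs. The papers~\cite{MMP,L} also cover many problems not considered here. For the theorems above, our proof needs no nibble, regularity, blow-ups or uncolored factor theorem.

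The closest precedents for our method come from counting problems. Following Cuckler and Kahn~\cite{CK}, Kwan, Safavi and Wang~\cite{KSW} analyze a random greedy matching guided by one fixed perfect fractional matching. Joos and Xie~\cite{JX} build a tight cycle from short random walks, checking after each walk that the degree condition survives and updating the fractional matching. These arguments require evenly distributed edge weights. Our contribution is the observation that, if the fractional matching is replaced after every step, then it may be arbitrary, it may belong to a different host each time, and only one inequality has to be tracked (Section~\ref{sec:cover}).

The remaining ingredients are known, and we include their proofs. The absorption method is due to R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. Our absorbers are of the type used by H\`an, Person and Schacht~\cite{HPS} and by Lo and Markstr\"om~\cite{LM2}, colored as in~\cite{CHWW}. Fractional clique factors are found by the greedy duality argument of Keevash and Mycroft~\cite{KM}.

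\section{Proof ideas and the general framework}\label{sec:frame}

Consider Theorem~\ref{matching}, and suppose that the colors $1,\dots,j$ and a set $U$ of $kj$ vertices are still unused. If the degree condition holds on $U$, then $G_j[U]$ has a perfect fractional matching. Divided by $j$, this is a probability distribution on edges under which every vertex of $U$ is covered with the same probability. We sample one edge from it, give that edge color $j$, and delete its vertices. In expectation this step does not lower any normalized degree in any color. So the degree condition persists until about $\log^2n$ colors are left, and a few absorbers chosen in advance deal with the rest.

\subsection{The general theorem}
As in~\cite{CHWW}, a \emph{directed $k$-graph} has as edges $k$-sets carrying a sign $+$ or $-$. A $k$-graph is the case in which all signs are $+$. A digraph is the case $k=2$, with the sign recording whether an arc follows a fixed ordering of the vertices. We work in a class of such hosts that is closed under induced subgraphs, for instance $k$-graphs or digraphs with their usual notion of a copy. Fix $F$ with $b$ vertices and $f\ge1$ edges, and fix $d\in[k-1]$.

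\begin{definition}\label{rule}
A \emph{degree rule} assigns to each $d$-set $S$ in a host $G$ sets $E_1(S),\dots,E_\ell(S)$ of edges containing $S$, where $\ell$ is a constant. In an induced subgraph $G[U]$ it assigns the restrictions of these sets to $U$. Put $\delta^*_d(G)=\min_{S,h}|E_h(S)|$. A system on $u$ vertices is \emph{$c$-dense} if every member $G$ has $\delta_d^*(G)\ge c\binom{u-d}{k-d}$.
\end{definition}

Each of $\delta_d$, $\delta^+$, $\delta^0$ and $\delta'$ comes from a degree rule. The clause about induced subgraphs is implicit in~\cite{CHWW}, where it is used to pass degree conditions to subsets.

Let $\bG=\{G_1,\dots,G_{mf}\}$ be a system on a set $V$ of $n=bm$ vertices. For $i\in[m]$, \emph{block $i$} consists of the colors $(i-1)f+1,\dots,if$. Let $H_i$ be the $b$-graph on $V$ whose edges are the vertex sets of the rainbow copies of $F$ colored by block $i$.

We regard $[m]$ as disjoint from $V$ and put $W=[m]\cup V$. For $I\subseteq[m]$ and $U\subseteq V$, call $I\cup U$ \emph{tileable} if $U$ has a rainbow $F$-factor that uses exactly the colors of the blocks in $I$. A disjoint union of tileable sets is tileable, and our aim is to show that $W$ is tileable. A \emph{cell} is a set $\{i\}\cup B$ with $i\in[m]$ and $B\in\binom Vb$. It is tileable exactly when $B\in H_i$.

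\begin{definition}[Absorber]
An \emph{$a$-absorber} for a cell $Z$ is a set $A\subseteq W\setminus Z$ of size $a(b+1)$ such that both $A$ and $A\cup Z$ are tileable.
\end{definition}

\begin{definition}[The two thresholds]\label{thresholds}
Let $\cabs$ be the infimum of those $c>0$ for which there are an integer $a\ge0$ and a real $\eta>0$ such that, for large $n$, every cell of every $c$-dense system $\bG$ as above has at least $\eta n^{a(b+1)}$ $a$-absorbers.

Let $\ccov$ be the infimum of those $c>0$ such that, in every $c$-dense system of $f$ hosts on sufficiently many vertices, the $b$-graph of vertex sets of rainbow copies of $F$ has a perfect fractional matching.
\end{definition}

The second threshold is that of~\cite{CHWW}. For the first, \cite{CHWW} counts colored subgraphs of a prescribed shape, each formed by a tiling of a set $A$ and a tiling of $A\cup Z$. Every such subgraph yields an absorber in our sense, and for a given $Z$ every absorber arises from boundedly many of them. Hence our $\cabs$ is at most theirs, and the following statement contains~\cite[Theorem~2.5]{CHWW}.

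\begin{theorem}\label{general}
Let $\eps>0$ and let $n\in b\mathbb N$ be sufficiently large. Every $(\max\{\cabs,\ccov\}+\eps)$-dense system of $nf/b$ hosts on $n$ vertices contains a rainbow $F$-factor.
\end{theorem}

We prove a form that also covers the partite setting. Let $V$ be divided either into one part or into $b$ parts of equal size. A subset of $V$ is \emph{balanced} if its size is divisible by $b$ and it meets all parts equally. A cell is balanced if its $b$-set is. Only Theorem~\ref{partite} needs more than one part.

\begin{proposition}\label{core}
Given $F,d,\ell,a$ and $c,\eps,\eta>0$, let $n=bm$ be sufficiently large. Let $\bG=\{G_1,\dots,G_{mf}\}$ be a $(c+\eps)$-dense system on $V$ with the following properties.
\begin{itemize}
\item[(P1)] Every rainbow copy of $F$ has a balanced vertex set.
\item[(P2)] Every balanced cell has at least $\eta n^{a(b+1)}$ $a$-absorbers.
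\item[(P3)] If $U\subseteq V$ is balanced, $|U|\ge\log^2n$ and $\bG[U]$ is $c$-dense, then every $H_i[U]$ has a perfect fractional matching.
\end{itemize}
Then $\bG$ contains a rainbow $F$-factor.
\end{proposition}

Here $\bG[U]$ is the system of induced subgraphs on $U$. With one part, (P1) is automatic.

\section{Notation and preliminaries}

Asymptotic notation refers to $n\to\infty$ with the other parameters fixed. Throughout, $t=\lceil\log^2n\rceil$. For a real function $w$ on a finite set $Y$ we write $w(Y)=\sum_{y\in Y}w(y)$. We use one concentration inequality; see~\cite{W} for this one-sided form.

\begin{lemma}[Azuma's inequality~\cite{A}]\label{azuma}
Let $Y_0,\dots,Y_N$ be a submartingale with $|Y_i-Y_{i-1}|\le c_i$ for constants $c_i$. Then for $\lambda>0$,
\[
\mathbb P[Y_N\le Y_0-\lambda]\le\exp\Big(-\frac{\lambda^2}{2\sum_ic_i^2}\Big).
\]
\end{lemma}

In particular, $s$ independent trials, each succeeding with probability at least $\rho$, give more than $\rho s/2$ successes with probability at least $1-e^{-\rho^2s/8}$.

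The next two lemmas are needed only to verify (P3) for cliques and tournaments.

\begin{lemma}\label{dual}
Let $H$ be a $b$-graph on a set $U$ of $bj$ vertices. Suppose that for every $w:U\to\mathbb R$ some edge $B$ has $w(B)\le w(U)/j$. Then $H$ has a perfect fractional matching.
\end{lemma}

\begin{proof}
The hypothesis says that no hyperplane strictly separates the vector $(1/j,\dots,1/j)$ from the indicator vectors of the edges. So this vector is a convex combination of them. Multiply the coefficients by $j$.
\end{proof}

\begin{lemma}\label{quantile}
Let $Y$ be a nonempty finite set and let $w:Y\to\mathbb R$. There are reals $\mu_0,\dots,\mu_{b-1}$ with sum at most $b\,w(Y)/|Y|$ such that, for each $q$, every subset of $Y$ omitting at most $q|Y|/b$ elements has an element of weight at most $\mu_q$.
\end{lemma}

\begin{proof}
List $Y$ in nondecreasing order of weight. For $z\in[0,1)$ let $\phi(z)$ be the weight in position $\lfloor z|Y|\rfloor+1$, and put $\mu_q=\phi(q/b)$. A subset as in the statement contains one of the first $\lfloor q|Y|/b\rfloor+1$ elements. Since $\phi$ is nondecreasing, $\frac1b\sum_q\mu_q\le\int_0^1\phi=w(Y)/|Y|$.
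\end{proof}

\section{Rainbow absorption}

\subsection{The absorption lemma}
Only $t$ cells will have to be absorbed. We therefore need so few absorbers that a random sample of them is already disjoint.

\begin{lemma}[Absorption lemma]\label{absorb}
If {\rm(P2)} holds and $n$ is large, then there is a tileable set $A$ with $|A|\le\sqrt n$ such that $A\cup Z_1\cup\dots\cup Z_t$ is tileable for all pairwise disjoint balanced cells $Z_1,\dots,Z_t\subseteq W\setminus A$.
\end{lemma}

\begin{proof}
Put $h=a(b+1)$ and $s=\lceil\log^3n\rceil$, and note that $n\le|W|\le2n$. Choose $h$-subsets $A_1,\dots,A_s$ of $W$ uniformly and independently. They are pairwise disjoint with probability at least $1-s^2h^2/n$. For a fixed balanced cell, each $A_i$ is an absorber with probability at least $\eta2^{-h}$. By Lemma~\ref{azuma}, this happens for at least $t$ indices $i$ with probability $1-e^{-\Omega(s)}$. There are at most $n^{b+1}$ cells, so we can fix pairwise disjoint $A_1,\dots,A_s$ for which every balanced cell has at least $t$ such indices.

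Let $A$ be the union of those $A_i$ that are tileable. Given $Z_1,\dots,Z_t$, greedily choose distinct indices $i_1,\dots,i_t$ such that $A_{i_q}$ is an absorber for $Z_q$. Then $A\cup Z_1\cup\dots\cup Z_t$ is the disjoint union of the tileable sets $A_{i_q}\cup Z_q$ and the remaining tileable $A_i$.
\end{proof}

\subsection{Counting absorbers}
One construction gives (P2) in all five applications. Say that a $(b-1)$-set $R$ \emph{links} $x$ and $y$ in $H_i$ if $R\cup\{x\}$ and $R\cup\{y\}$ are both edges of $H_i$.

\begin{lemma}\label{count}
Let $\gamma>0$, let $n$ be large and assume {\rm(P1)}. Suppose that in each $H_i$ any two vertices of the same part, possibly equal, are linked by at least $\gamma n^{b-1}$ sets. Then {\rm(P2)} holds with $a=b$ and some $\eta=\eta(b,\gamma)>0$.
\end{lemma}

\begin{proof}
Let $Z=\{i\}\cup\{x_1,\dots,x_b\}$ be a balanced cell. Every vertex has degree at least $\gamma n^{b-1}$ in $H_i$, so there are $\Omega(n^b)$ edges $\{y_1,\dots,y_b\}\in H_i$ disjoint from $Z$. Choose one. By (P1) we may label it so that $x_q$ and $y_q$ lie in the same part for every $q$.

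For $q=1,\dots,b$ in turn, choose a block $i_q$ and a set $R_q$ linking $x_q$ and $y_q$ in $H_{i_q}$, avoiding $Z$ and everything chosen before. Only boundedly many blocks and vertices are forbidden, so each step allows $\Omega(n\cdot n^{b-1})$ choices.

Let $A$ be the union of the $b$ tileable cells $\{i_q,y_q\}\cup R_q$. Then $A\cup Z$ is the disjoint union of the tileable cells $\{i_q,x_q\}\cup R_q$ and $\{i,y_1,\dots,y_b\}$. Thus $A$ is a $b$-absorber for $Z$. There were $\Omega(n^{b(b+1)})$ choices in all, and each $A$ arises from boundedly many of them.
\end{proof}

\section{Rainbow almost cover}\label{sec:cover}

The next lemma is the main step. It concerns only the probability of deleting each single vertex, so the $b$ vertices deleted together may be correlated in any way. For a multiset $L$ of sets, $L[U]$ consists of the members contained in $U$.

\begin{lemma}\label{fair}
Let $N\ge t\ge r\ge1$. Let $U_N\supset U_{N-1}\supset\dots\supset U_t$ be random sets with $|U_j|=bj$ and $U_N$ fixed. Suppose that for $j>t$, conditionally on $U_N,\dots,U_j$, each vertex of $U_j$ lies outside $U_{j-1}$ with probability $1/j$. Let $L$ be a multiset of $r$-sets with multiplicities at most $2$, and put
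\[
X_j=\frac{|L[U_j]|}{b^r\binom jr},\qquad K=2(2r)^r.
\]
Then $\mathbb P[X_j\le X_N-\lambda]\le\exp(-\lambda^2t/(2K^2))$ for all $t\le j\le N$ and $\lambda>0$.
\end{lemma}

\begin{proof}
Let $j>t$ and condition on $U_N,\dots,U_j$. Put $x=|L[U_j]|$ and $y=x-|L[U_{j-1}]|$. Since $\binom{j-1}r=(1-\frac rj)\binom jr$, we have
\[
X_{j-1}-X_j=\frac{rx/j-y}{b^r\binom{j-1}r}.
\]
By the union bound, each member of $L[U_j]$ loses a vertex with probability at most $r/j$. Hence $\mathbb Ey\le rx/j$, and $X_N,X_{N-1},\dots,X_t$ is a submartingale.

A vertex lies in at most $2(bj)^{r-1}$ members of $L[U_j]$. Summing over the $b$ deleted vertices, and over all $bj$ vertices, shows that $y$ and $rx/j$ both lie in $[0,2b^rj^{r-1}]$. As $\binom{j-1}r\ge(\frac{j}{2r})^r$, we get $|X_{j-1}-X_j|\le K/j$. Now apply Lemma~\ref{azuma}, using $\sum_{j>t}j^{-2}\le1/t$.
\end{proof}

\begin{lemma}[Almost cover lemma]\label{cover}
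Let $n$ be large, let $\bG$ be $(c+\eps)$-dense, and assume {\rm(P1)} and {\rm(P3)}. If $A$ is tileable and $|A|\le\sqrt n$, then $W\setminus A$ can be partitioned into a tileable set and $t$ balanced cells.
\end{lemma}

\begin{proof}
Rename the blocks outside $A$ as $1,\dots,N$ and put $U_N=V\setminus A$. This set has size $bN$ and is balanced by (P1). For $j=N,N-1,\dots,t+1$, choose a random $b$-set $B_j\subseteq U_j$ by the following rule, and put $U_{j-1}=U_j\setminus B_j$.
\begin{itemize}
\item If $H_j[U_j]$ has a perfect fractional matching, take any one, say $\omega$. Its total weight is $j$. Let $B_j$ be the edge $B$ with probability $\omega(B)/j$.
\item Otherwise let $B_j$ be a uniformly random $b$-subset of $U_j$.
\end{itemize}
In both cases each vertex of $U_j$ is deleted with probability $1/j$.

Let $r=k-d$. For every $G\in\bG$ and every set $E_h(S)$ that the degree rule assigns in $G$, form the multiset $L=\{e\setminus S:e\in E_h(S)\}$, ignoring signs. Its multiplicities are at most $2$. At most $2|A|n^{r-1}=o(n^r)$ of its members meet $A$, so $X_N\ge c+\eps-o(1)$ in the notation of Lemma~\ref{fair}. Apply that lemma with $\lambda=\eps/2$. There are $O(n^{d+2})$ pairs $(L,j)$, and each has failure probability $e^{-\Omega(\log^2n)}$. So we can fix an outcome in which
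\[
|L[U_j]|\ge\Big(c+\frac\eps2-o(1)\Big)\,b^r\binom jr\ge c\binom{bj-d}{r}
\]
for all $L$ and all $t\le j\le N$. The last inequality holds because $b^r\binom jr=(1+o(1))\binom{bj-d}r$ uniformly for $j\ge t$. When $S\subseteq U_j$, the left side counts the edges of $E_h(S)$ inside $U_j$. Thus every $\bG[U_j]$ is $c$-dense.

If $j>t$ and $U_j$ is balanced, then (P3) shows that step $j$ followed the first case of the rule. Hence $B_j\in H_j$, and $U_{j-1}$ is balanced by (P1). By induction this holds at every step. The union of the cells $\{j\}\cup B_j$ with $t<j\le N$ is therefore tileable, and the remainder $[t]\cup U_t$ splits into $t$ balanced cells.
\end{proof}

\section{The proof of Theorem~\ref{general}}

\begin{proof}[Proof of Proposition~\ref{core}]
Take $A$ from Lemma~\ref{absorb}. By Lemma~\ref{cover}, $W\setminus A$ splits into a tileable set $M$ and balanced cells $Z_1,\dots,Z_t$. Then $W$ is the disjoint union of the tileable sets $M$ and $A\cup Z_1\cup\dots\cup Z_t$.
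\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Use one part and put $c=\max\{\cabs,\ccov\}+\eps/2$. Since $c>\cabs$, property (P2) holds for some constants $a$ and $\eta$. Since $c>\ccov$ and $\log^2n\to\infty$, property (P3) follows by applying Definition~\ref{thresholds} to the $f$ hosts of block $i$, restricted to $U$. Now apply Proposition~\ref{core} with $\eps/2$ in place of $\eps$.
\end{proof}

\section{The proofs of Theorems~\ref{clique}, \ref{direct} and~\ref{semi}}\label{sec:tour}

Theorem~\ref{clique} follows from Theorem~\ref{direct} on replacing every edge by two opposite arcs. We prove Theorems~\ref{direct} and~\ref{semi} together, with the degree rules $\delta^+$ and $\delta^0$ respectively. We apply Proposition~\ref{core} with one part, with $c=1-1/b+\eps/2$, and with $\eps/2$ in place of $\eps$.

Let $F$ be the given tournament, on vertex set $[b]$. For Theorem~\ref{direct}, label it so that every arc goes from the smaller label to the larger. Fix a block $i$ and index its digraphs as $D_{gh}$ for $1\le g<h\le b$. Let $N_{gh}(v)$ be the out-neighborhood of $v$ in $D_{gh}$ if $g\to h$ in $F$, and the in-neighborhood otherwise. In both theorems each $N_{gh}(v)$ omits at most $(1/b-\eps)n$ vertices, one of which is $v$. We have $\{v_1,\dots,v_b\}\in H_i$ whenever
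\begin{equation}\label{greedy}
v_h\in\bigcap_{g<h}N_{gh}(v_g)\qquad\text{for }h=2,\dots,b.
\end{equation}

For (P2), let $x,y\in V$. Put $v_1=x$ and choose $v_2,\dots,v_b$ in turn, subject to \eqref{greedy} and to $v_h\in N_{1h}(y)$. Each vertex must meet at most $b$ conditions, which leave at least $b\eps n$ choices. The set $\{v_2,\dots,v_b\}$ links $x$ and $y$ in $H_i$. This gives at least $(b\eps n)^{b-1}/(b-1)!$ linking sets, so Lemma~\ref{count} applies.

For (P3), let $|U|=bj\ge\log^2n$ and let $\bG[U]$ be $c$-dense. Since $c(|U|-1)\ge(1-1/b)|U|$, each $N_{gh}(v)$ with $v\in U$ omits at most $|U|/b$ vertices of $U$. Given $w:U\to\mathbb R$, take $\mu_0,\dots,\mu_{b-1}$ from Lemma~\ref{quantile}. Choose $v_1,\dots,v_b\in U$ in turn subject to \eqref{greedy}. At most $(h-1)|U|/b$ vertices are forbidden for $v_h$, so we can ensure $w(v_h)\le\mu_{h-1}$. The resulting edge of $H_i[U]$ has weight at most $w(U)/j$, and Lemma~\ref{dual} gives (P3).\qed

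\section{The proof of Theorem~\ref{partite}}

Let $n=bm$. We apply Proposition~\ref{core} with the parts $V_1,\dots,V_b$, the degree rule $\delta'$, the constant $c=(1-1/b+\eps/2)/b$, and $\eps/(2b)$ in place of $\eps$. Every copy of $K_b$ has one vertex in each part, so (P1) holds. Fix a block $i$ and assign its $\binom b2$ graphs to the $\binom b2$ pairs of parts. Adjacency between two parts will refer to the graph assigned to them.

For (P2), let $x$ and $y$ lie in the same part. Choose one vertex from each other part in turn, adjacent to $x$, to $y$ and to the vertices already chosen. There are at most $b$ conditions at each step, and hence at least $b\eps m=\eps n$ choices. So at least $(\eps n)^{b-1}$ sets link $x$ and $y$ in $H_i$, and Lemma~\ref{count} applies.

For (P3), let $U$ have $j$ vertices in each part, where $bj\ge\log^2n$, and let $\bG[U]$ be $c$-dense. Since $c(bj-1)\ge(1-1/b)j$, every vertex of $U$ has at most $j/b$ non-neighbors in each other part of $U$. Given $w:U\to\mathbb R$, let $\mu_{h,0},\dots,\mu_{h,b-1}$ be given by Lemma~\ref{quantile} for $U\cap V_h$.

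For each of the $b$ cyclic shifts of the order $V_1,\dots,V_b$, build an edge of $H_i[U]$ greedily, visiting the parts in that order. If $V_h$ comes after $q$ other parts, then at most $qj/b$ vertices of $U\cap V_h$ are forbidden, so we can choose one of weight at most $\mu_{h,q}$. Every pair $(h,q)$ occurs for exactly one shift. The weights of the $b$ edges therefore sum to at most
\[
\sum_{h=1}^b\sum_{q=0}^{b-1}\mu_{h,q}\le\sum_{h=1}^b\frac{b\,w(U\cap V_h)}{j}=\frac{b\,w(U)}j.
\]
One of these edges has weight at most $w(U)/j$, and Lemma~\ref{dual} gives (P3).\qed

\section{The proof of Theorem~\ref{matching}}

Here $F$ is a single edge, so $b=k$, $f=1$ and $H_i=G_i$. We apply Proposition~\ref{core} with one part, with $c=\max\{c_{k,d},1/2\}+\eps/2$, and with $\eps/2$ in place of $\eps$. Property (P3) holds by the definition of $c_{k,d}$. For (P2), summing over the $d$-sets that contain a given vertex yields
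\[
\delta_1(G_i)\ge\frac{\binom{n-1}{d-1}}{\binom{k-1}{d-1}}\,\delta_d(G_i)\ge\Big(\frac12+\eps\Big)\binom{n-1}{k-1}.
\]
Any two vertices are therefore linked in $G_i$ by at least $(1+2\eps)\binom{n-1}{k-1}-\binom n{k-1}=\Omega(n^{k-1})$ sets, and Lemma~\ref{count} applies.\qed

\section{Concluding remarks}

In Lemma~\ref{cover} the blocks are used in a fixed order, and their number affects only a union bound. The rainbow almost cover is thus no harder to obtain than the uncolored one. Taking all hosts equal, we get proofs without the nibble of the asymptotic Hajnal--Szemer\'edi theorem and of the reduction in~\cite{AFHRRS} from perfect matchings to perfect fractional matchings.

Cheng, Han, Wang and Wang conjectured that Theorem~\ref{clique} holds with $\eps=0$. Our argument does not reach this statement, since it uses the slack both to count absorbers and to allow for the fluctuations in Lemma~\ref{fair}.

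\begin{thebibliography}{99}

\bibitem{ADMMS} R. Aharoni, M. DeVos, S. Gonz\'alez Hermosillo de la Maza, A. Montejano and R. \v{S}\'amal, A rainbow version of Mantel's theorem, \emph{Adv. Comb.} (2020), Paper No.~2.

\bibitem{AFHRRS} N. Alon, P. Frankl, H. Huang, V. R\"odl, A. Ruci\'nski and B. Sudakov, Large matchings in uniform hypergraphs and the conjectures of Erd\H{o}s and Samuels, \emph{J. Combin. Theory Ser. A} 119 (2012), 1200--1215.

\bibitem{A} K. Azuma, Weighted sums of certain dependent random variables, \emph{T\^ohoku Math. J.} 19 (1967), 357--367.

\bibitem{CHWW} Y. Cheng, J. Han, B. Wang and G. Wang, Rainbow spanning structures in graph and hypergraph systems, \emph{Forum Math. Sigma} 11 (2023); arXiv:2105.10219.

\bibitem{CK} B. Cuckler and J. Kahn, Hamiltonian cycles in Dirac graphs, \emph{Combinatorica} 29 (2009), 299--326.

\bibitem{CDKM} A. Czygrinow, L. DeBiasio, H. A. Kierstead and T. Molla, An extension of the Hajnal--Szemer\'edi theorem to directed graphs, \emph{Combin. Probab. Comput.} 24 (2015), 754--773.

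\bibitem{HS} A. Hajnal and E. Szemer\'edi, Proof of a conjecture of P. Erd\H{o}s, in \emph{Combinatorial Theory and its Applications II}, North-Holland, 1970, 601--623.

\bibitem{HPS} H. H\`an, Y. Person and M. Schacht, On perfect matchings in uniform hypergraphs with large minimum vertex degree, \emph{SIAM J. Discrete Math.} 23 (2009), 732--748.

\bibitem{JK} F. Joos and J. Kim, On a rainbow version of Dirac's theorem, \emph{Bull. Lond. Math. Soc.} 52 (2020), 498--504.

\bibitem{JX} F. Joos and X. Xie, Counting tight Hamilton cycles in Dirac hypergraphs, arXiv:2604.14978.

\bibitem{KM} P. Keevash and R. Mycroft, A geometric theory for hypergraph matching, \emph{Mem. Amer. Math. Soc.} 233 (2015), no.~1098.

\bibitem{KSW} M. Kwan, R. Safavi and Y. Wang, Counting perfect matchings in Dirac hypergraphs, arXiv:2408.09589.

\bibitem{L} R. Lang, Tiling dense hypergraphs, arXiv:2308.12281.

\bibitem{LM1} A. Lo and K. Markstr\"om, A multipartite version of the Hajnal--Szemer\'edi theorem for graphs and hypergraphs, \emph{Combin. Probab. Comput.} 22 (2013), 97--111.

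\bibitem{LM2} A. Lo and K. Markstr\"om, $F$-factors in hypergraphs via absorption, \emph{Graphs Combin.} 31 (2015), 679--712.

\bibitem{MS} A. Milojevi\'c and B. Sudakov, Perfect matchings in hypergraphs and Feige's inequality, arXiv:2610.10380.

\bibitem{MMP} R. Montgomery, A. M\"uyesser and Y. Pehova, Transversal factors and spanning trees, \emph{Adv. Comb.} (2022), Paper No.~3.

\bibitem{RRS} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, A Dirac-type theorem for 3-uniform hypergraphs, \emph{Combin. Probab. Comput.} 15 (2006), 229--251.

\bibitem{T} A. Treglown, On directed versions of the Hajnal--Szemer\'edi theorem, \emph{Combin. Probab. Comput.} 24 (2015), 873--928.

\bibitem{W} N. C. Wormald, The differential equation method for random graph processes and greedy algorithms, in \emph{Lectures on Approximation and Randomized Algorithms}, PWN, Warsaw, 1999, 73--155.

\end{thebibliography}

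\end{document}
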